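\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem*{corollary}{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\theoremstyle{definition}
\newtheorem{df}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{step}{Step}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\text{\rm id}}
\newcommand{\op}{\text{\rm op}}
\newcommand{\LL}{\operatorname{L}}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\dpr}{^{\prime\prime}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title[Unique maximal amenable extensions]{Unique maximal amenable extensions in free Bogoljubov crossed products}
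\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M = \Gamma(H_\R)\dpr \rtimes_\pi G$, where $\pi$ is a mixing orthogonal representation of an amenable group $G$. We show that an amenable subalgebra of $M$ has a unique maximal amenable extension if it has superlinear growth, or if it is nowhere coarse with respect to $\LL(G)$. When $G$ is infinite abelian and $\pi$ is faithful and weakly mixing, we show that a generic embedding of any diffuse amenable tracial von Neumann algebra into $M$ has maximal amenable range. In particular, one ${\rm II_1}$ factor contains a continuum of exotic masas, no two of them unitarily conjugate, which all have the amenable absorption property.
\end{abstract}

\subjclass[2020]{46L10; 46L54; 46L55}

\keywords{Free Bogoljubov actions; Maximal amenable subalgebras; Peterson--Thom property; Boundary maps}

\maketitle

\section{Introduction}

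Every amenable subalgebra $B$ of a tracial von Neumann algebra $M$ lies in a maximal amenable one. One says that $M$ has the {\em Peterson--Thom property} if this extension is unique whenever $B$ is diffuse. Equivalently, every maximal amenable subalgebra $N \subset M$ is {\em absorbing}: it contains each amenable subalgebra $P \subset M$ for which $P \cap N$ is diffuse.

The first explicit maximal amenable subalgebra of a nonamenable ${\rm II_1}$ factor, the generator masa of a free group factor, is due to Popa \cite{Po83}. Houdayer \cite{Ho14a} extended this example to the crossed products $M = \Gamma(H_\R)\dpr \rtimes_\pi G$ by free Bogoljubov actions. He proved that $\LL(G) \subset M$ is maximal amenable if $G$ is infinite abelian and $\pi$ is faithful and mixing. In \cite[Theorem D]{Ho14b} he allowed $G$ to be amenable and $\pi$ to be weakly mixing. Krogager and Vaes \cite{KV19}, building on \cite{BH18}, treated all operator-valued semicircular systems, and their results show that $\LL(G)$ is absorbing when $G$ is amenable and $\pi$ is mixing.

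These theorems concern the distinguished subalgebra $\LL(G)$. In free group factors all maximal amenable subalgebras are absorbing. This was conjectured in \cite{PT11} and follows from work of Hayes \cite{Ha22} and the random matrix theorems of \cite{BeCa22, BoCo23}. That proof recognizes amenable subalgebras by their $1$-bounded entropy. It does not apply to the exotic examples of \cite{Ho14a}, because there the entropy of $M$ itself is not positive \cite{Ha18}. The corresponding conjecture for hyperbolic groups is stated in \cite{ACFI26}, where absorption is proved for the subalgebras coming from subgroups.

In this paper we prove uniqueness of the maximal amenable extension for subalgebras which need not meet any conjugate of $\LL(G)$. We use two definitions. A subalgebra $B \subset M$ is {\em nowhere coarse with respect to} $\LL(G)$ if there is no nonzero projection $z \in B' \cap M$ such that the $\LL(G)$-$B$-bimodule $\LL^2(M)z$ is contained in a multiple of $\ell^2(G) \otimes \LL^2(B)$. Next, write $\LL^2(M) = \bigoplus_{k \geq 0} H^{\otimes k} \otimes \ell^2(G)$ and let $P_n$ be the projection onto the summands with $k \leq n$. Let $\gamma_B(n, \varepsilon)$ be the supremum of the cardinalities of orthonormal sets of unitaries $b \in B$ satisfying $\|b - P_n b\|_2 \leq \varepsilon$. We say that $B$ has {\em superlinear growth} if
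$$\sup_{n \geq 0} \frac{\gamma_B(n, \varepsilon)}{n + 1} = \infty, \quad \forall \varepsilon > 0.$$

\begin{letterthm}\label{thmA}
Let $G$ be a countable amenable group, $\pi : G \to \mathcal O(H_\R)$ a mixing orthogonal representation and $M = \Gamma(H_\R)\dpr \rtimes_\pi G$. Let $B \subset M$ be an amenable subalgebra which has superlinear growth or is nowhere coarse with respect to $\LL(G)$.
\begin{enumerate}
\item There is exactly one maximal amenable subalgebra $N \subset M$ containing $B$.
\item If $B' \cap M$ is diffuse, then $N$ contains every amenable subalgebra $P \subset M$ such that $P \cap B$ is diffuse.
\end{enumerate}
In particular, every maximal amenable masa which satisfies one of the two conditions is absorbing.
\end{letterthm}

A diffuse subalgebra $B \subset \LL(G)$ has $\gamma_B(0, \varepsilon) = \infty$, and in that case the proof gives $N = \LL(G)$. So this special case is the main theorem of \cite{Ho14a} together with the absorption property of $\LL(G)$. For the left regular representation of $\Z$, Theorem \ref{thmA} proves part of the Peterson--Thom conjecture for $\LL(\F_2)$ without random matrices.

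Our second result says that the conclusion of \cite{Ho14a} holds for almost every diffuse amenable subalgebra, in the sense of Baire category. For a separable tracial von Neumann algebra $D$, let $\Emb(D, M)$ be the Polish space of unital trace-preserving embeddings of $D$ into $M$, with the topology of pointwise $\|\cdot\|_2$-convergence. The symbol $\preceq_M$ denotes Popa's intertwining relation \cite{Po06b}.

\begin{letterthm}\label{thmB}
Let $G$ be a countable infinite abelian group, $\pi : G \to \mathcal O(H_\R)$ a faithful weakly mixing orthogonal representation and $M = \Gamma(H_\R)\dpr \rtimes_\pi G$. Let $D$ be any separable diffuse amenable tracial von Neumann algebra. Then for all $\theta$ in a dense $G_\delta$ subset of $\Emb(D, M)$, the subalgebra $\theta(D)$ is maximal amenable and $\theta(D) \npreceq_M \LL(G)$. If $\pi$ is mixing and $D$ has diffuse center, these subalgebras are absorbing.
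\end{letterthm}

We have not found the genericity of maximal amenability in the literature, even for free group factors.

Call a masa $Q \subset M$ {\em exotic} if the $Q$-$Q$-bimodule $\LL^2(M)$ is disjoint from the coarse bimodule. In \cite[Section 4]{Ho14a}, Houdayer gives mixing representations $\pi$ of $\Z$ for which $\LL(\Z)$ is exotic. His family of exotic maximal amenable masas is obtained by varying $\pi$. We obtain a family inside each one of these factors.

\begin{corollary}
Let $\pi$ be a nonzero mixing orthogonal representation of $\Z$ such that $\LL(\Z)$ is exotic in $M = \Gamma(H_\R)\dpr \rtimes_\pi \Z$. Then a generic Haar unitary of $M$ generates an exotic absorbing maximal amenable masa. There is a continuum of such masas, no two of which are unitarily conjugate.
\end{corollary}

We do not prove the full Peterson--Thom property for mixing free Bogoljubov crossed products. By Theorem \ref{thmA}, a diffuse subalgebra with two maximal amenable extensions would have at most linear growth and also a coarse part with respect to $\LL(G)$. That case is left open; see Remark \ref{two-ends}.

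The proofs use completely positive maps on the Toeplitz algebra, which play the role of measures on the compactification of a tree. Every amenable subalgebra fixes such a map. We show that under either hypothesis of Theorem \ref{thmA}, $B$ fixes only one, and $N$ is its stabilizer (Theorem \ref{dichotomy}). We then show that this uniqueness passes to diffuse subalgebras commuting with $B$ (Theorem \ref{commutation}). The use of central states for maximal amenability goes back to Boutonnet and Carderi \cite{BC15}. Our strategy is modeled on the boundary argument for measured equivalence relations, for which see Bowen \cite{Bo18}. The uniqueness property is an equivariant version of the {\em monotony} of Kuhn and Steger \cite{KS01}; see also \cite{HKS19}.

\section{Preliminaries}

Subalgebras are unital von Neumann subalgebras, $H_\R$ is separable, and inner products are linear in the first variable. We view $M \subset \LL^2(M)$ and write $\rho(y)\xi = \xi y$. A subalgebra $P \subset M$ is {\em amenable relative to} $A \subset M$ if $\langle M, e_A\rangle$ has a $P$-central state which restricts to $\tau$ on $M$ \cite[Section 2.2]{OP10}. Amenable subalgebras have this property, and the converse holds when $A$ is amenable. Separable amenable tracial von Neumann algebras are hyperfinite \cite{Co76}.

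\subsection{Coarse and singular bimodules}

Let $\mathcal L$ be an $A$-$B$-bimodule, regarded as a representation of the algebraic tensor product $A \odot B^{\op}$. Its {\em coarse part} $\mathcal L_c$ is the largest sub-bimodule contained in a multiple of $\LL^2(A) \otimes \LL^2(B)$. Its {\em singular part} is $\mathcal L_s = \mathcal L \ominus \mathcal L_c$. A bounded bimodule map from $\mathcal L_s$ to a multiple of the coarse bimodule is zero. The vectors $\eta$ for which there is $C > 0$ with
\begin{equation}\label{bounded}
\|t \eta\| \leq C \|t\|_2, \quad \forall t \in A \odot B^{\op}
\end{equation}
form a dense subspace of $\mathcal L_c$. Moreover,
\begin{equation}\label{singular}
\eta \in \mathcal L_s \iff \inf_{t \in A \odot B^{\op}} \left( \|t\|_2 + \|\eta - t\eta\| \right) = 0.
\end{equation}
Indeed, by disjointness, the projection of $\mathcal L_s \oplus (\LL^2(A) \otimes \LL^2(B))$ onto the first summand is a strong limit of elements of $A \odot B^{\op}$. Evaluating at $\eta \oplus (1 \otimes 1)$ gives the direct implication, even if $B$ is replaced by a weakly dense unital $\ast$-subalgebra. Conversely, if the infimum is zero, then $\eta$ is orthogonal to every vector satisfying \eqref{bounded}.

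\subsection{The Toeplitz algebra}

Let $G$ be any countable group and $\pi : G \to \mathcal O(H_\R)$ any orthogonal representation. Put $A = \LL(G)$ and $M = \Gamma(H_\R)\dpr \rtimes_\pi G$. Let $H$ be the complexification of $H_\R$ and $\mathcal F(H)$ its full Fock space, and fix an orthonormal basis $(e_i)$ of $H_\R$. We use the Wick words $W(\cdot)$ of \cite[Section 2.2]{Ho14a}, and identify $\LL^2(M)$ with $\mathcal F(H) \otimes \ell^2(G)$ by $W(w) u_g \mapsto w \otimes \delta_g$. For $e \in H$, let $\ell(e)$ be the left creation operator on the first leg. For $e, f \in H_\R$ we have
$$W(e) = \ell(e) + \ell(e)^*, \quad \ell(e)^*\ell(f) = \langle f, e\rangle, \quad u_g \ell(e) u_g^* = \ell(\pi(g)e),$$
and $\sum_i \ell(e_i)\ell(e_i)^* = 1 - e_A$. Let $\cT$ be the separable C$^*$-algebra generated by the $\ell(e)$ and the $u_g$. Then
$$\cT\dpr = \langle M, e_A \rangle = \B(\mathcal F(H)) \mathbin{\overline{\otimes}} \LL(G), \qquad \cT' = \rho(A).$$

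Let $M_0 \subset M \cap \cT$ be the $\ast$-algebra spanned by the words
\begin{equation}\label{wick}
x = W(f_1 \otimes \cdots \otimes f_n) u_g = \sum_{k = 0}^n \ell(f_1) \cdots \ell(f_k) \ell(f_{k + 1})^* \cdots \ell(f_n)^* u_g,
\end{equation}
where $n \geq 0$, $f_j \in H_\R$ and $g \in G$. It is weakly dense in $M$. Define a linear map $M_0 \to \cT : x \mapsto x^\flat$ by $x^\flat = \ell(f_1)^* \cdots \ell(f_n)^* u_g$ for $x$ as in \eqref{wick}. For $e \in H_\R$ and $x \in M$, let $\partial_e x \in \LL^2(M)$ be the image of the {\em vector} $x$ under $\ell(e)^*$. Thus $\partial_e$ contracts the first letter of a word with $e$, and $\partial_e M_0 \subset M_0$. The second formula below is a Cotlar identity in the spirit of \cite{MR17}.

\begin{lem}\label{identities}
Let $e, f \in H_\R$. For all $x \in M_0$, we have in $\cT$
\begin{align}
\ell(e)^* x & = \partial_e x + \ell(e)^* x^\flat, \label{first} \\
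\ell(e)^* x \ell(f) & = (\partial_e x) \ell(f) + \ell(e)^* (\partial_f x^*)^* + \kappa(x), \label{cotlar}
\end{align}
where $\kappa : M_0 \to M_0$ is a $\|\cdot\|_2$-bounded linear map depending on $e$ and $f$. The linear span of $M_0$ and $M_0 \ell(H_\R) M_0$ is dense in $\cT$. If $\pi$ is mixing, then $[T, \rho(y)]$ is compact for all $T \in \cT$ and $y \in M_0$.
\end{lem}

\begin{proof}
Let $x$ be as in \eqref{wick}. If $n = 0$, both formulas hold with $\kappa(u_g) = \langle \pi(g) f, e\rangle u_g$. If $n \geq 1$, then $x = \ell(f_1) W(f_2 \otimes \cdots \otimes f_n) u_g + x^\flat$, which gives \eqref{first}. Put
$$x' = (\partial_f x^*)^* = \langle \pi(g) f, f_n\rangle W(f_1 \otimes \cdots \otimes f_{n - 1}) u_g.$$
Then $x^\flat \ell(f) = (x')^\flat$. Applying \eqref{first} to $x$ and then to $x'$ gives \eqref{cotlar} with $\kappa(x) = -\partial_e x'$. Since $\ell(e)^* = W(e) - \ell(e)$, formula \eqref{cotlar} shows that the span in the statement is a $\ast$-algebra, and hence dense.

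Finally, $\rho(u_g)$ commutes with $\cT$, and $\rho(W(f))$ commutes with the $u_g$. On $\mathcal F(H) \otimes \delta_g$, the operator $\rho(W(f))$ is the sum of the right creation and annihilation operators of $\pi(g) f$. So $[\rho(W(f)), \ell(e)]$ vanishes on $\LL^2(M) \ominus \LL^2(A)$ and multiplies the vector $u_g$ by $\langle e, \pi(g) f\rangle$. It is compact when $\pi$ is mixing, and the last assertion follows.
\end{proof}

\subsection{Boundary maps}

\begin{df}
A {\em boundary map} is a unital completely positive map $\Phi : \cT \to \B(\LL^2(M))$ which is the identity on $M_0$. Its {\em stabilizer} is the subalgebra
$$N_\Phi = \{y \in M : \rho(y) \in \Phi(\cT)'\}.$$
We denote by $\cS$ the set of boundary maps, and for a subalgebra $P \subset M$ we put $\cS(P) = \{\Phi \in \cS : P \subset N_\Phi\}$.
\end{df}

The set $\cS$ is convex, and it is compact and metrizable for pointwise weak convergence. It is invariant under composition with $\Ad(\rho(u))$ for $u \in \mathcal U(M)$. A boundary map is $M_0$-bimodular, so by Lemma \ref{identities} it is determined by the operators $\Phi(\ell(e))$.

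\begin{lem}\label{dilation}
Let $\Phi \in \cS(P)$ and let $\Phi = \iota^* \sigma(\cdot) \iota$ be its minimal Stinespring dilation on $\cK$. Then $\cK$ is an $M$-$P$-bimodule whose left action extends $\sigma | M_0$ and whose right action commutes with $\sigma(\cT)$. The isometry $\iota : \LL^2(M) \to \cK$ is $M$-$P$-bimodular.
\end{lem}

\begin{proof}
Arveson's commutant lifting theorem \cite[Theorem 1.3.1]{Ar69} provides a normal representation $\Phi(\cT)' \to \sigma(\cT)'$ which is intertwined with the identity representation by $\iota$. This gives the right action. As $\Phi$ is multiplicative on $M_0$, we have $\sigma(x) \iota = \iota x$ for $x \in M_0$. By Lemma \ref{identities}, $\cK$ is generated over $M_0$ by $\iota \LL^2(M)$ and the vectors $\zeta = \sigma(\ell(e)) \iota y$, where $e \in H_\R$ and $y \in M_0$. By \eqref{cotlar}, the functional
$$M_0 \ni x \mapsto \langle \sigma(x) \zeta, \zeta\rangle = \langle \Phi(\ell(e)^* x \ell(e)) y, y\rangle$$
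is $\|\cdot\|_2$-bounded, so it extends to a normal functional on $M$. Hence $\sigma | M_0$ extends to a normal representation of $M$.
\end{proof}

We write $\Omega = \iota 1$. It is a $P$-central unit vector of $\cK$.

\begin{prop}\label{amenable}
A subalgebra $P \subset M$ is amenable relative to $A$ if and only if $\cS(P) \neq \emptyset$.
\end{prop}

\begin{proof}
If $\varphi$ is a $P$-central state on $\langle M, e_A\rangle$ with $\varphi | M = \tau$, then the formula $\langle \Phi(T) x, y\rangle = \varphi(y^* T x)$, for $x, y \in M$, defines $\Phi \in \cS(P)$.

Conversely, let $\Phi \in \cS(P)$ with dilation $(\cK, \sigma, \iota)$. We use Popescu's Poisson kernel \cite{Pop99}. For a word $w = i_1 \cdots i_n$, put $e_w = e_{i_1} \otimes \cdots \otimes e_{i_n}$ and $s_w = \sigma(\ell(e_{i_1}) \cdots \ell(e_{i_n}))$. For $0 < t < 1$, put $\Delta_t = (1 - t^2 \sum_i s_i s_i^*)^{1/2}$ and
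$$V_t : \cK \to \mathcal F(H) \otimes \cK : \xi \mapsto \sum_w t^{|w|} e_w \otimes \Delta_t s_w^* \xi.$$
A telescoping sum shows that $V_t$ is an isometry, and it is right $P$-linear. Let $\Lambda$ be the normal representation of $\langle M, e_A\rangle = \B(\mathcal F(H)) \mathbin{\overline\otimes} \LL(G)$ on $\mathcal F(H) \otimes \cK$ given by the left action of $A$ on $\cK$. Then
$$\Lambda(\ell(e))^* V_t = t V_t \sigma(\ell(e))^*, \qquad \Lambda(u_g) V_t = V_t \sigma(u_g).$$
The second formula holds because $V_t$ does not depend on the basis $(e_i)$.

The map $\Psi_t = \iota^* V_t^* \Lambda(\cdot) V_t \iota$ is normal, unital and completely positive from $\langle M, e_A\rangle$ to $\rho(P)'$. For $x$ as in \eqref{wick}, we have $\Psi_t(x) = t^n x$. By normality, $\Psi_t(M) \subset M$ and $\Psi_t$ multiplies the component of length $n$ of any $x \in M$ by $t^n$. So $\Psi_t(x) \to x$ strongly as $t \to 1$. Let $\Psi$ be a pointwise weak limit point of $(\Psi_t)$ as $t \to 1$. It is the identity on $M$ and its range commutes with $\rho(P)$. Therefore $\langle \Psi(\cdot) 1, 1\rangle$ is a $P$-central state extending $\tau$.
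\end{proof}

\section{One-ended subalgebras}

We keep the notation of the previous section. In particular, $G$ need not be amenable.

\begin{df}
A subalgebra $B \subset M$ is {\em one-ended} if $\cS(B)$ has exactly one element and this element is a $\ast$-homomorphism. We call it the {\em end} of $B$.
\end{df}

\begin{lem}\label{basic}
The following hold.
\begin{enumerate}
\item Let $\Phi \in \cS$ have dilation $(\cK, \sigma, \iota)$. Then $\Phi$ is multiplicative if and only if all $\Phi(\ell(e_i))$ are isometries, if and only if $(1 - \iota\iota^*) \sigma(\ell(e_i)) \iota = 0$ for all $i$.
\item If $\cS(B)$ is nonempty and consists of multiplicative maps, then $B$ is one-ended.
\item If $B$ is one-ended with end $\Phi$, then $N_\Phi$ is the largest subalgebra of $M$ which contains $B$ and is amenable relative to $A$. Moreover, $B' \cap M \subset N_\Phi$.
\item If $\pi$ is weakly mixing, then $A$ is one-ended. Its end is the identity representation, whose stabilizer is $A$.
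\end{enumerate}
\end{lem}

\begin{proof}
$(1)$ Each of the last two conditions says that $\iota \LL^2(M)$ is invariant under all $\sigma(\ell(e_i))$. Since $\ell(e_i)^* = W(e_i) - \ell(e_i)$, this means that it reduces $\sigma$.

$(2)$ Let $\Phi, \Psi \in \cS(B)$. The operators $\Phi(\ell(e_i))$, $\Psi(\ell(e_i))$ and their average are isometries. So they are equal, and $\Phi = \Psi$.

$(3)$ By Proposition \ref{amenable}, $N_\Phi$ is amenable relative to $A$. If $P \supset B$ is amenable relative to $A$, then $\emptyset \neq \cS(P) \subset \cS(B) = \{\Phi\}$, so $P \subset N_\Phi$. If $v \in \mathcal U(B' \cap M)$, then $\Ad(\rho(v)) \circ \Phi \in \cS(B)$, so $v \in N_\Phi$.

$(4)$ Let $\Phi \in \cS(A)$. The formula $\langle K f, e\rangle = \langle \sigma(\ell(e))^* \Omega, \sigma(\ell(f))^* \Omega\rangle$ defines a positive operator $K$ on $H$ of trace at most $1$. It commutes with $\pi(G)$ because $\Omega$ is $A$-central. By weak mixing, $K = 0$. Thus $\sigma(\ell(e))^*$ vanishes on $\Omega u_g = u_g \Omega$ for all $e$ and $g$. Now \eqref{first} gives $\sigma(\ell(e))^* \iota x = \iota \partial_e x$ for $x \in M_0$ and $e \in H_\R$. Hence $\Phi(\ell(e)) = \ell(e)$. The stabilizer is $A$ since $\cT' = \rho(A)$.
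\end{proof}

The defect of multiplicativity of a boundary map is bounded both as a row and as a column. The next proposition shows that such a family of operators lives on the coarse part. Its proof uses a form of the interpolation between row and column norms.

\begin{prop}\label{row-column}
Assume that $\pi$ is mixing. Let $B$ be a separable amenable tracial von Neumann algebra and let $\mathcal L, \mathcal L'$ be $A$-$B$-bimodules. Let $X : H \to \B(\mathcal L, \mathcal L')$ be a bounded linear map such that each $X(e)$ is right $B$-linear, $u_g X(e) u_g^* = X(\pi(g) e)$ for all $g \in G$, and
$$\sum_i X(e_i) X(e_i)^* \leq 1, \qquad \sum_i X(e_i)^* X(e_i) \leq 1.$$
Then every $X(e)$ vanishes on $\mathcal L_s$.
\end{prop}

\begin{proof}
Fix unit vectors $e \in H$, $\eta \in \mathcal L_s$ and $\eta' \in \mathcal L'$. By density, we may assume that $\|\eta b\| \leq C \|b\|_2$ for some $C > 0$ and all $b \in B$. Let $\varepsilon > 0$. By \eqref{singular} and hyperfiniteness, there are a finite dimensional subalgebra $B_0 \subset B$ and an element $t$ of $R = A \otimes B_0^{\op}$ such that $\|t\|_2 + \|\eta - t \eta\| \leq \varepsilon$.

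Both $\mathcal L$ and $\mathcal L'$ are normal left $R$-modules. Let $h, h' \in \LL^2(R)_+$ be the unit vectors which define the same states on $R$ as $\eta$ and $\eta'$. There are left $R$-linear partial isometries $V : \LL^2(R) \to \mathcal L$ and $V' : \LL^2(R) \to \mathcal L'$ with $Vh = \eta$ and $V'h' = \eta'$. For $f \in H$, put $Y(f) = V'^* X(f) V$.

By Fell absorption, $\mathcal H = H \otimes \LL^2(R)$ is an $R$-$R$-bimodule for
$$(u_g \otimes b) \cdot (f \otimes \xi) \cdot x = \pi(g) f \otimes (u_g \otimes b) \xi x.$$
Write $\widehat f = f \otimes 1$. The map $(x_i)_i \mapsto \sum_i x_i \widehat e_i$ extends to a unitary from $\bigoplus_i \LL^2(R)$ onto $\mathcal H$. By the row bound, $S : \mathcal H \to \LL^2(R) : f \otimes \xi \mapsto Y(f) \xi$ is a contraction, and it is left $R$-linear. Put $\zeta = S^* 1$. For $x, x' \in R$ we get $\|x' \zeta\| \leq \|x'\|_2$ and
$$\langle Y(f) x, x'\rangle = \langle \widehat f x, x' \zeta\rangle = \langle x'^* \widehat f, \zeta x^*\rangle.$$
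By the column bound, it follows that $\|\zeta x^*\|^2 = \sum_i \|Y(e_i) x\|_2^2 \leq \|x\|_2^2$.

Now let $x, x' \in R$ be positive. The Cauchy--Schwarz inequality gives
$$
\begin{aligned}
|\langle Y(e) x, x'\rangle|^2 & = |\langle x'^{1/2} \, \widehat e \, x^{1/2}, x'^{1/2} \zeta x^{1/2}\rangle|^2 \\
& \leq \langle x' \widehat e, \widehat e x\rangle \langle x' \zeta, \zeta x\rangle \leq \langle x' \widehat e, \widehat e x\rangle \|x\|_2 \|x'\|_2.
\end{aligned}
$$
Write $x = \sum_g u_g \otimes x_g$ with $x_g \in B_0^{\op}$, and likewise for $x'$ and $h$. Then $\langle x' \widehat e, \widehat e x\rangle = \sum_g \langle \pi(g) e, e\rangle \langle x'_g, x_g\rangle$. Applying Cauchy--Schwarz again and letting $x \to h$ and $x' \to h'$ in $\LL^2(R)$, we obtain
\begin{equation}\label{key}
|\langle X(e) \eta, \eta'\rangle|^4 \leq \sum_{g \in G} |\langle \pi(g) e, e\rangle|^2 \|h_g\|_2^2.
\end{equation}

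We claim that all coefficients $h_g$ are small. First,
$$\tau(h) \leq |\tau(th)| + |\tau((1 - t) h)| \leq \|t\|_2 + \|\eta - t\eta\| \leq \varepsilon.$$
Second, $\|b h_g\|_2 \leq \|(1 \otimes b) h\|_2 \leq C \|b\|_2$ for all $b \in B_0^{\op}$, so $\|h_g\|_\infty \leq C$. Therefore
$$\|h_g\|_2^2 = \tau(h (u_g \otimes h_g)^*) \leq C \tau(h) \leq C \varepsilon.$$
Since $\sum_g \|h_g\|_2^2 = 1$, for every finite set $F \subset G$ the right hand side of \eqref{key} is at most $C \varepsilon |F| + \sup_{g \notin F} |\langle \pi(g) e, e\rangle|^2$. Let $\varepsilon \to 0$ and then let $F$ exhaust $G$. As $\pi$ is mixing, we get $\langle X(e) \eta, \eta'\rangle = 0$.
\end{proof}

\begin{theo}\label{dichotomy}
Assume that $\pi$ is mixing. Let $B \subset M$ be an amenable subalgebra which has superlinear growth or is nowhere coarse with respect to $A$. Then $B$ is one-ended.
\end{theo}

\begin{proof}
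Assume that $B$ is amenable and not one-ended. We show that both hypotheses fail. By Proposition \ref{amenable} and Lemma \ref{basic}, some $\Phi \in \cS(B)$ is not multiplicative. Let $(\cK, \sigma, \iota)$ be its dilation, and put
$$q = 1 - \iota \iota^*, \qquad X(e) = q \sigma(\ell(e)) \iota \quad (e \in H).$$
Then $\sum_i X(e_i) X(e_i)^* \leq 1$. For $e \in H_\R$ we have $q \sigma(W(e)) \iota = 0$, that is, $X(e) = - q \sigma(\ell(e))^* \iota$. This gives $\sum_i X(e_i)^* X(e_i) \leq 1$. Hence
$$\mathbf X : \LL^2(M) \to H \otimes \cK : \xi \mapsto \sum_i e_i \otimes X(e_i) \xi$$
is a contraction. It is nonzero by Lemma \ref{basic}, and it is $A$-$B$-bimodular when $G$ acts diagonally on $H \otimes \cK$. By \eqref{first},
\begin{equation}\label{hankel}
X(e) x \xi = - q \sigma(\ell(e)^* x^\flat) \iota \xi, \quad \forall e \in H_\R, \forall x \in M_0, \forall \xi \in \LL^2(M).
\end{equation}
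Let $\mathcal L$ be the $A$-$B$-bimodule $\LL^2(M)$. By Proposition \ref{row-column}, $\mathbf X$ vanishes on $\mathcal L_s$.

\begin{step}
There is a nonzero projection $z \in B' \cap M$ with $\LL^2(M) z \subset \mathcal L_c$.
\end{step}

The contraction $\mathcal L \to H \otimes \mathcal L : \xi \mapsto \sum_i e_i \otimes \Phi(\ell(e_i))^* \xi$ is $A$-$B$-bimodular. By Fell absorption, $H \otimes \mathcal L_c$ is contained in a multiple of the coarse bimodule. So this contraction maps $\mathcal L_s$ into $H \otimes \mathcal L_s$. For $\xi \in \mathcal L_s$ and $e \in H_\R$, we get
$$\sigma(\ell(e))^* \iota \xi = \iota \Phi(\ell(e))^* \xi - X(e) \xi \in \iota \mathcal L_s.$$
Thus $\iota \mathcal L_s$ is invariant under all $\sigma(\ell(e))^*$ and all $u_g$. By \eqref{hankel}, $\mathbf X$ vanishes on $M_0 \mathcal L_s$. The orthogonal complement of $M_0 \mathcal L_s$ is therefore a nonzero $M$-$B$-sub-bimodule of $\LL^2(M)$ contained in $\mathcal L_c$. It has the form $\LL^2(M) z$ with $z \in B' \cap M$.

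\begin{step}
There is $\varepsilon > 0$ such that $\sup_n \gamma_B(n, \varepsilon)/(n + 1) < \infty$.
\end{step}

By \eqref{hankel} with $\xi = 1$, for every $k \geq 0$ we have
$$\sum_{|w| = k} \|\mathbf X W(e_w)\|^2 \leq \sum_{i_0, \dots, i_k} \|\sigma(\ell(e_{i_0})^* \cdots \ell(e_{i_k})^*) \Omega\|^2 \leq 1.$$
So the positive operator $K_n = P_n \mathbf X^* \mathbf X P_n$, which commutes with the left action of $A$, satisfies $\sum_w \|K_n^{1/2} W(e_w)\|_2^2 \leq n + 1$.

Since $\mathbf X$ does not vanish on $\mathcal L_c$, there is $\eta \in \mathcal L$ satisfying \eqref{bounded} with $\mathbf X \eta \neq 0$. Let $b_1, \dots, b_m \in B$ be orthonormal unitaries. By \eqref{bounded}, $\sum_{g, j} |\langle u_g \eta b_j, \xi\rangle|^2 \leq C^2 \|\xi\|_2^2$ for all $\xi \in \LL^2(M)$. The vectors $u_g W(e_w)$ form an orthonormal basis of $\LL^2(M)$, so
\begin{equation}\label{count}
\sum_{j = 1}^m \|\mathbf X P_n (\eta b_j)\|^2 = \sum_w \sum_{g, j} |\langle u_g^* \eta b_j, K_n^{1/2} W(e_w)\rangle|^2 \leq C^2 (n + 1).
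\end{equation}

Put $c = \|\mathbf X \eta\| / 4$. Choose $x \in M_0$ with $\|\eta - x\|_2 \leq c$, and $d$ with $P_d x = x$. Put $\varepsilon = c / \|x\|_\infty$. Suppose that $\|b_j - P_n b_j\|_2 \leq \varepsilon$ for all $j$. Then $\eta b_j$ is within $2c$ of $x P_n b_j$, which lies in the range of $P_{n + d}$. Since $\|\mathbf X(\eta b_j)\| = 4c$, we get $\|\mathbf X P_{n + d}(\eta b_j)\| \geq 2c$. Now \eqref{count} gives $4 c^2 m \leq C^2 (n + d + 1)$, as required.
\end{proof}

The second result of this section is the source of absorption.

\begin{theo}\label{commutation}
Assume that $\pi$ is mixing. If $B \subset M$ is one-ended, then every diffuse subalgebra $Q \subset B' \cap M$ is one-ended, with the same end.
\end{theo}

\begin{proof}
\setcounter{step}{0}
Let $\Phi$ be the end of $B$. Put $N = N_\Phi$ and $L(e) = \Phi(\ell(e))$. By Lemma \ref{basic}, $Q \subset N$, so $\Phi \in \cS(Q)$. Choose unitaries $v_n \in Q$ which tend to $0$ weakly. Steps 1 and 2 below apply equally to the sequence $(v_n^*)$. For all $T \in \cT$ and $x, x', y \in M$, we have
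\begin{equation}\label{asymptotic}
\lim_n \left( \langle T(x v_n y), x' v_n\rangle - \langle T(x v_n), x' v_n y^*\rangle \right) = 0.
\end{equation}
For $y \in M_0$, this holds because $[T, \rho(y)]$ is compact. It extends to $y \in M$ because both terms are $\|\cdot\|_2$-continuous in $y$, uniformly in $n$.

\begin{step}
For all $T \in \cT$ and $x \in M$, we have $\|T(x v_n) - (\Phi(T) x) v_n\|_2 \to 0$.
\end{step}

Put $\Phi_n(T) = \rho(v_n)^* T \rho(v_n)$, so that $\Phi_n \in \cS$. Applying \eqref{asymptotic} to $y \in B$, which commutes with $v_n$, we see that every limit point of $(\Phi_n)$ lies in $\cS(B)$. Hence $\Phi_n \to \Phi$ pointwise weakly. All these maps are $\ast$-homomorphisms, so the convergence is pointwise strong.

\begin{step}
For all $\xi \in \LL^2(M) \ominus \LL^2(N)$, we have $v_n \xi v_n^* \to 0$ weakly.
\end{step}

We may assume that $\xi = y \in M$. Put $y_n = v_n y v_n^*$ and let $y_\infty \in M$ be a weak limit point. The expression in \eqref{asymptotic} equals
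$$\langle x y_n, \Phi_n(T^*) x'\rangle - \langle \Phi_n(T) x, x' y_n^*\rangle.$$
By Step 1, we get $\langle \Phi(T)(x y_\infty), x'\rangle = \langle \Phi(T) x, x' y_\infty^*\rangle$, that is, $y_\infty \in N$. But $v_n \in N$, so all $y_n$ are orthogonal to $N$. Hence $y_\infty = 0$.

\medskip

For $e \in H_\R$ and $w, y \in M$, put
$$R_e(w) y = (\partial_e w)^* y - w^* L(e) y \in \LL^2(M).$$
The map $R_e(w) : M \to \LL^2(M)$ is right $N$-linear.

\begin{step}
For all $a, a' \in M_0$ and $y \in M$, the sequences $(R_e(a v_n a') y) v_n$ and $(R_e(a v_n^* a') y) v_n^*$ tend to $0$ weakly.
\end{step}

By symmetry, it suffices to treat the first one. Let $\alpha = L(e)^* a \in \LL^2(M)$. By Lemma \ref{identities} and Step 1, $\|\partial_e(a v_n a') - \alpha v_n a'\|_2 \to 0$. Therefore
$$\|(R_e(a v_n a') y) v_n - a'^* v_n^* \xi v_n\|_2 \to 0, \quad \mbox{where } \xi = \alpha^* y - a^* L(e) y.$$
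For $z \in N$, we have
$$\langle \alpha^* y, z\rangle = \langle y, \alpha z\rangle = \langle y, L(e)^*(a z)\rangle = \langle a^* L(e) y, z\rangle.$$
So $\xi$ is orthogonal to $N$, and Step 2 for $(v_n^*)$ applies.

\begin{step}
Every $\Psi \in \cS(Q)$ equals $\Phi$.
\end{step}

Let $(\cK, \sigma, \iota)$ be the dilation of $\Psi$. For $e \in H_\R$, define right $Q$-linear operators
$$D(e) = \sigma(\ell(e)) \iota - \iota L(e), \qquad d(e) = \iota^* D(e) = \Psi(\ell(e)) - L(e).$$
Let $w \in M_0$. Using that $\Phi$ is multiplicative, and then \eqref{cotlar}, we find
$$
\begin{aligned}
D(e)^* w D(f) & = (\Psi - \Phi)(\ell(e)^* w \ell(f)) - L(e)^* w \, d(f) - d(e)^* w L(f) \\
& = \left( \partial_e w - L(e)^* w \right) d(f) + d(e)^* \left( (\partial_f w^*)^* - w L(f) \right).
\end{aligned}
$$
In other words, for all $x, y \in M$,
\begin{equation}\label{coefficient}
\langle w D(f) x, D(e) y\rangle = \langle d(f) x, R_e(w) y\rangle + \langle R_f(w^*) x, d(e) y\rangle.
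\end{equation}
By Kaplansky's density theorem, \eqref{coefficient} holds for all $w \in M$. Take $w = a v_n a'$ with $a, a' \in M_0$, and replace $y$ by $y v_n$. The right hand side becomes
$$\langle d(f) x, (R_e(a v_n a') y) v_n\rangle + \langle (R_f(a'^* v_n^* a^*) x) v_n^*, d(e) y\rangle,$$
which tends to $0$ by Step 3. Let $\cK_0 \subset \cK$ be the closed span of the vectors $a D(e) y$, where $a \in M_0$, $e \in H_\R$ and $y \in M$. It is an $M$-$Q$-sub-bimodule, and we have shown that
$$\lim_n \langle v_n \zeta, \zeta' v_n\rangle = 0, \quad \forall \zeta, \zeta' \in \cK_0.$$
So $\cK_0$ has no nonzero $Q$-central vector. The projection of $\Omega$ onto $\cK_0$ is $Q$-central, hence zero. Thus $\cK_0$ is orthogonal to $M \Omega$, which means that $d(e) = 0$ for all $e$. Therefore $\Psi = \Phi$.
\end{proof}

\begin{rem}\label{two-ends}
Some hypothesis on $B$ is needed in Theorem \ref{dichotomy}. Let $e \in H_\R$ be a unit vector, $B = \{W(e)\}\dpr$ and $\vartheta = \arccos(W(e)/2)$. The operator $\ell(e)$ maps $\sin(k \vartheta)/\sin \vartheta$ to $\sin((k + 1)\vartheta)/\sin \vartheta$ for $k \geq 1$. Hence $v_n = \exp(\pm {\rm i} n \vartheta)$ satisfies $\langle \ell(e) v_n, v_n\rangle \to \pm {\rm i} \tau(\sin \vartheta) \neq 0$. By \eqref{asymptotic}, the limit points of $\rho(v_n)^*(\cdot)\rho(v_n)$ lie in $\cS(B)$, and the two signs give different ones. The full Peterson--Thom property would require an additional argument for such ``two-ended'' subalgebras. For measured equivalence relations, \cite[Theorem 3.5]{Bo18} shows that an aperiodic subrelation of a parabolic (one-ended) hyperfinite relation is parabolic. Theorem \ref{commutation} gives the analogous statement for subalgebras of $B$ only when $B' \cap M$ is diffuse.
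\end{rem}

\section{Proof of the Theorems and the Corollary}

Theorem \ref{thmA} is the case of an amenable group in the following statement.

\begin{theo}\label{general}
Let $G$ be any countable group, $\pi : G \to \mathcal O(H_\R)$ a mixing orthogonal representation and $M = \Gamma(H_\R)\dpr \rtimes_\pi G$. Let $B \subset M$ be one-ended; for instance, let $B$ be amenable and either of superlinear growth or nowhere coarse with respect to $\LL(G)$. Then there is a largest subalgebra $N \subset M$ which contains $B$ and is amenable relative to $\LL(G)$. If $B' \cap M$ is diffuse, then $N$ contains every subalgebra $P \subset M$ which is amenable relative to $\LL(G)$ and such that $P \cap B$ is diffuse.
\end{theo}

\begin{proof}
The two classes of examples are one-ended by Theorem \ref{dichotomy}. Let $\Phi$ be the end of $B$ and $N = N_\Phi$. The first assertion is Lemma \ref{basic} $(3)$. If $B' \cap M$ is diffuse, it is one-ended with end $\Phi$ by Theorem \ref{commutation}. The algebra $P \cap B$ is diffuse and commutes with $B' \cap M$, so the same theorem shows that it is one-ended with end $\Phi$. Lemma \ref{basic} $(3)$, applied to $P \cap B$, gives $P \subset N$.
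\end{proof}

For Theorem \ref{thmB}, we need a semicontinuous way of measuring stabilizers. For $x \in M$ and $\Phi \in \cS$, put
$$
\begin{aligned}
f_{i, x}(\Phi) & = \|x\|_2^2 - \|\Phi(\ell(e_i)) x\|_2^2, \\
g_x(\Phi) & = \inf_{T \in \cT} \left( \langle \Phi(T^* T) x, x\rangle^{1/2} + \|x\|_\infty \langle \Phi((T - 1)(T - 1)^*) 1, 1\rangle^{1/4} \right).
\end{aligned}
$$
These functions are nonnegative and upper semicontinuous on $\cS$.

\begin{lem}\label{stabilizer}
We have $\|E_{N_\Phi}(x)\|_2 \leq g_x(\Phi)$, with equality if $\Phi$ is multiplicative.
\end{lem}

\begin{proof}
Put $y = E_{N_\Phi}(x)$. Fix $T \in \cT$ and denote by $\alpha$ and $\beta$ the two summands in the definition of $g_x(\Phi)$. Since $\rho(y)$ commutes with $\Phi(\cT)$, the Schwarz inequality for $\Phi$ gives
$$\|y\|_2^2 = \langle x, y\rangle = \langle \Phi(T) x, y\rangle - \langle x, (\Phi(T - 1)^* 1) y\rangle \leq \alpha \|y\|_2 + \beta^2.$$
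Hence $\|y\|_2 \leq \alpha + \beta$. Since $M_0 \subset \Phi(\cT)$, we have $\Phi(\cT)' = \rho(N_\Phi)$, so $e_{N_\Phi} \in \Phi(\cT)\dpr$. If $\Phi$ is multiplicative, we can let $\Phi(T)$ tend $\ast$-strongly to $e_{N_\Phi}$. Then $\alpha \to \|y\|_2$ and $\beta \to 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
\setcounter{step}{0}
The algebra $M$ is a ${\rm II_1}$ factor because $\pi$ is faithful and infinite dimensional; see \cite[Section 2.2]{Ho14a}. By hyperfiniteness, any two trace-preserving embeddings of a separable amenable algebra into $M$ are approximately unitarily conjugate. In particular, every nonempty subset of $\Emb(D, M)$ which is invariant under unitary conjugation is dense.

Say that an amenable subalgebra $P \subset M$ has property $(\ast)$ if it is one-ended and equal to the stabilizer of its end. This property is invariant under unitary conjugation. By Lemma \ref{basic} $(3)$, it implies that $P$ is maximal amenable. Fix a countable $\|\cdot\|_2$-dense subset $\mathcal X \subset M$. For amenable $P \subset M$, put
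$$\delta_{i, x}(P) = \max_{\Phi \in \cS(P)} \left( f_{i, x}(\Phi) + g_x(\Phi) \right) - \|E_P(x)\|_2.$$
By Lemmas \ref{basic} and \ref{stabilizer}, these numbers are nonnegative, and $P$ has property $(\ast)$ if and only if $\delta_{i, x}(P) = 0$ for all $i$ and all $x \in \mathcal X$.

\begin{step}
Let $P_n, P \subset M$ be amenable subalgebras with $\|y - E_{P_n}(y)\|_2 \to 0$ for all $y \in P$. Then $\limsup_n \delta_{i, x}(P_n) \leq \delta_{i, x}(P)$.
\end{step}

For $y \in P$, we have $\rho(E_{P_n}(y)) \to \rho(y)$ $\ast$-strongly. So if $\Phi_n \in \cS(P_n)$, every limit point of $(\Phi_n)$ lies in $\cS(P)$. Also, $\liminf_n \|E_{P_n}(x)\|_2 \geq \|E_P(x)\|_2$. The assertion follows from the compactness of $\cS$ and the upper semicontinuity of $f_{i, x} + g_x$.

\begin{step}
Every finite dimensional subalgebra $D_0 \subset D$ is contained in a subalgebra $D_1 \subset D$ for which there is $j \in \Emb(D_1, M)$ such that $j(D_1)$ has property $(\ast)$.
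\end{step}

Let $(a^r_{st})$ be matrix units for $D_0$, where $r$ labels the simple summands. Choose diffuse abelian subalgebras $C_r \subset a^r_{11} D a^r_{11}$, and let $D_1$ be generated by $D_0$ and the $C_r$. Since $A$ is diffuse abelian, there are pairwise orthogonal projections $p_r \in A$ and trace-preserving isomorphisms $C_r \to A p_r$. Since $M$ is a factor, these extend to some $j \in \Emb(D_1, M)$. Put $P = j(D_1)$, $m^r_{st} = j(a^r_{st})$ and $p = \sum_r p_r$. Then $pPp = Ap$.

Let $\Phi \in \cS(P)$. The map $T \mapsto \Phi(T) \rho(p) + T \rho(1 - p)$ belongs to $\cS(A)$, so it is the identity representation by Lemma \ref{basic} $(4)$. Thus $\Phi(T) = T$ on $\LL^2(M) p$, and
$$\Phi(T) \xi = \sum_{r, s} T(\xi m^r_{s1}) \, m^r_{1s}, \quad \forall T \in \cT, \forall \xi \in \LL^2(M).$$
So $\Phi$ is unique and multiplicative. If $y \in p N_\Phi p$, then $\rho(y)$ commutes with $\Phi(T) \rho(p) + T \rho(1 - p) = T$ for all $T \in \cT$, so $y \in A$. Hence $p N_\Phi p = pPp$. Using the matrix units, we get $N_\Phi = P$.

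\begin{step}
The set of $\theta \in \Emb(D, M)$ such that $\theta(D)$ has property $(\ast)$ is a dense $G_\delta$.
\end{step}

Fix $i$, $x \in \mathcal X$ and $k \geq 1$. By Step 1, the set $\mathcal V = \{\theta : \delta_{i, x}(\theta(D)) < 1/k\}$ is open. By Baire's theorem, it suffices to show that it is dense. Let $\theta \in \Emb(D, M)$ and let $D_0 \subset D$ be finite dimensional. Take $D_1$ and $j$ as in Step 2. After a unitary conjugation of $j$, we may assume that $j = \theta$ on $D_0$. Choose unitaries $w_n \in M$ such that $\theta_n = \Ad(w_n) \circ \theta$ converges to $j$ pointwise on $D_1$. By Step 1 with $P = j(D_1)$, we have $\theta_n \in \mathcal V$ for large $n$. Moreover, $\theta_n \to \theta$ on $D_0$. As $D$ is hyperfinite, $\theta$ lies in the closure of $\mathcal V$.

\medskip

Let $Q \subset M$ be a subalgebra. By \cite[Section 2]{Po06b}, $\theta(D) \npreceq_M Q$ if and only if for every finite set $F$ in the unit ball of $M$ and every $k \geq 1$ there is $v \in \mathcal U(D)$ with $\|E_Q(x \theta(v) y)\|_2 < 1/k$ for all $x, y \in F$. It is enough to take $F$ in a countable dense subset of the unit ball. So
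$$\mathcal E_Q = \{\theta \in \Emb(D, M) : \theta(D) \npreceq_M Q\}$$
is a $G_\delta$ set, invariant under unitary conjugation. If $v_n \in \Gamma(H_\R)\dpr$ are unitaries tending to $0$ weakly and $a, a' \in \Gamma(H_\R)\dpr$, then $E_A(u_g a v_n a' u_h) = \tau(a v_n a') u_{gh} \to 0$. Thus $\mathcal E_A$ contains every embedding of $D$ into the ${\rm II_1}$ factor $\Gamma(H_\R)\dpr$, and is therefore dense. Its intersection with the set of Step 3 is the required dense $G_\delta$. If $\pi$ is mixing and $D$ has diffuse center, then $\theta(D)' \cap M$ is diffuse, and $\theta(D)$ is absorbing by Theorem \ref{general}.
\end{proof}

\begin{proof}[Proof of the Corollary]
A nonzero mixing representation of $\Z$ is faithful. Put $D = A = \LL(\Z)$, so that $\Emb(A, M)$ is the space of Haar unitaries of $M$. By \eqref{singular}, applied to a countable dense set of vectors, the set of $\theta$ for which $\LL^2(M)$ is singular as a $\theta(A)$-$\theta(A)$-bimodule is a $G_\delta$. It is invariant under unitary conjugation and contains the inclusion map, so it is dense. Let $\mathcal E$ be its intersection with the dense $G_\delta$ of Theorem \ref{thmB}. For $\theta \in \mathcal E$, the algebra $\theta(A)$ is abelian and maximal amenable, hence a masa, and it is exotic and absorbing.

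Let $\theta \in \mathcal E$. The intertwining relation is symmetric for masas \cite[Theorem A.1]{Po06a}, so $A \npreceq_M \theta(A)$. Hence $\mathcal E_{\theta(A)}$ is nonempty, and therefore comeager. Consequently, the embeddings whose range is unitarily conjugate to $\theta(A)$ form a meager set. Unitary conjugacy of ranges is an analytic equivalence relation on the Polish space $\mathcal E$, and we have shown that its classes are meager. By the Kuratowski--Ulam and Mycielski theorems \cite[8.41 and 19.1]{Ke95}, there is a Cantor set of pairwise inequivalent elements of $\mathcal E$.
\end{proof}

\begin{rem}
In the setting of the Corollary, both hypotheses of Theorem \ref{thmA} hold for a generic $\theta(A)$. For the coarseness condition, repeat the first argument above with $A$-$\theta(A)$-bimodules. For growth, fix $k \geq 1$ and consider the set of $\theta$ for which there are $n$ and more than $k(n + 1)$ orthonormal unitaries $a \in A$ with $\|\theta(a) - P_n \theta(a)\|_2 < 1/k$. This set is open. It is dense because it contains every unitary conjugate of the inclusion, as one sees by approximating the conjugating unitary by elements of $M_0$.
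\end{rem}

\begin{thebibliography}{99}

\bibitem{ACFI26} J.F. Ariza Mej\'ia, I. Chifan, A. Fern\'andez Quero, A. Ioana, {\it Amenable absorption in von Neumann algebras of hyperbolic groups.} arXiv:2606.10105.

\bibitem{Ar69} W. Arveson, {\it Subalgebras of ${\rm C}^*$-algebras.} Acta Math. {\bf 123} (1969).

\bibitem{BeCa22} S. Belinschi, M. Capitaine, {\it Strong convergence of tensor products of independent G.U.E. matrices.} arXiv:2205.07695.

\bibitem{BoCo23} C. Bordenave, B. Collins, {\it Norm of matrix-valued polynomials in random unitaries and permutations.} arXiv:2304.05714.

\bibitem{BC15} R. Boutonnet, A. Carderi, {\it Maximal amenable von Neumann subalgebras arising from maximal amenable subgroups.} Geom. Funct. Anal. {\bf 25} (2015).

\bibitem{BH18} R. Boutonnet, C. Houdayer, {\it Amenable absorption in amalgamated free product von Neumann algebras.} Kyoto J. Math. {\bf 58} (2018).

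\bibitem{Bo18} L. Bowen, {\it Equivalence relations that act on bundles of hyperbolic spaces.} arXiv:1506.02727.

\bibitem{Co76} A. Connes, {\it Classification of injective factors.} Ann. of Math. {\bf 104} (1976).

\bibitem{Ha18} B. Hayes, {\it $1$-bounded entropy and regularity problems in von Neumann algebras.} Int. Math. Res. Not. (2018).

\bibitem{Ha22} B. Hayes, {\it A random matrix approach to the Peterson--Thom conjecture.} Indiana Univ. Math. J. {\bf 71} (2022).

\bibitem{HKS19} W. Hebisch, M.G. Kuhn, T. Steger, {\it Free group representations: duplicity on the boundary.} arXiv:1905.03011.

\bibitem{Ho14a} C. Houdayer, {\it A class of ${\rm II_1}$ factors with an exotic abelian maximal amenable subalgebra.} Trans. Amer. Math. Soc. {\bf 366} (2014). arXiv:1203.6743.

\bibitem{Ho14b} C. Houdayer, {\it Structure of ${\rm II_1}$ factors arising from free Bogoljubov actions of arbitrary groups.} Adv. Math. {\bf 260} (2014). arXiv:1209.5209.

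\bibitem{Ke95} A.S. Kechris, {\it Classical descriptive set theory.} Graduate Texts in Mathematics {\bf 156}, Springer, 1995.

\bibitem{KV19} A.S. Krogager, S. Vaes, {\it Thin ${\rm II_1}$ factors with no Cartan subalgebras.} arXiv:1611.02138.

\bibitem{KS01} M.G. Kuhn, T. Steger, {\it Monotony of certain free group representations.} J. Funct. Anal. {\bf 179} (2001).

\bibitem{MR17} T. Mei, \'E. Ricard, {\it Free Hilbert transforms.} Duke Math. J. {\bf 166} (2017).

\bibitem{OP10} N. Ozawa, S. Popa, {\it On a class of ${\rm II_1}$ factors with at most one Cartan subalgebra.} Ann. of Math. {\bf 172} (2010).

\bibitem{PT11} J. Peterson, A. Thom, {\it Group cocycles and the ring of affiliated operators.} Invent. Math. {\bf 185} (2011).

\bibitem{Po83} S. Popa, {\it Maximal injective subalgebras in factors associated with free groups.} Adv. Math. {\bf 50} (1983).

\bibitem{Po06a} S. Popa, {\it On a class of type ${\rm II_1}$ factors with Betti numbers invariants.} Ann. of Math. {\bf 163} (2006).

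\bibitem{Po06b} S. Popa, {\it Strong rigidity of ${\rm II_1}$ factors arising from malleable actions of $w$-rigid groups, I.} Invent. Math. {\bf 165} (2006).

\bibitem{Pop99} G. Popescu, {\it Poisson transforms on some ${\rm C}^*$-algebras generated by isometries.} J. Funct. Anal. {\bf 161} (1999).

\end{thebibliography}

\end{document}
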